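\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\bbC}{\mathbb{C}}

\title{Metastable Flux Vacua of Linear Degree\\ and Their Realization by Quantized Flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to an additive constant, how fast 3-form flux must grow at infinity in order to break supersymmetry in a metastable vacuum at an arbitrary point of the $n$-cut CIV-DV moduli space. For $n\ge4$, degree $2n+5$ suffices at every smooth point, while degree $2n$ fails on an open set. This replaces the requirement of degree $\sim n^3/6$ found by Hollands, Marsano, Papadodimas and Shigemori [arXiv:0804.4006]. The same method shows that every smooth point of the $SU(N)$ Coulomb branch, $N\ge3$, is a metastable vacuum of a single-trace superpotential of degree at most $2N+1$, which answers a question of Ooguri, Ookouchi and Park. Moreover, we prove that the CIV-DV vacua arise, to any accuracy, in a larger local Calabi-Yau with $3n+9$ additional distant cuts. All of its flux is quantized and threads the distant cycles, and all of its normalizable complex structure moduli are stabilized.
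\end{abstract}

\tableofcontents

\section{Introduction}

Metastable supersymmetry breaking is common in gauge theory \cite{ISS}, but it is hard to establish, because the masses of the scalars depend on the K\"ahler potential. This difficulty is absent in an $\CN=2$ theory with a small superpotential, where the metric on the moduli space is known. Ooguri, Ookouchi and Park (OOP) \cite{OOP} showed that a generic point of the Coulomb branch becomes metastable if the superpotential agrees with a K\"ahler normal coordinate through cubic order. The rank one case was studied in detail in \cite{Pastras,AR}, the relation to Fayet-Iliopoulos terms in \cite{MOOP}, and the M5-brane description in \cite{MPS}.

The superpotentials that occur in string constructions are usually single-trace, and it is not evident that these contain enough parameters. OOP found single-trace superpotentials of degree $3N$ for $SU(2)$ and $SU(3)$, and at the origin of the moduli space for all $SU(N)$. They left open the case of a generic point at higher rank.

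Hollands, Marsano, Papadodimas and Shigemori (HMPS) \cite{HMPS} carried the mechanism over to type IIB on a local Calabi-Yau, where the superpotential is generated by flux that grows at infinity. They constructed vacua for the CIV-DV geometry \cite{CIV,DV} with $n=2$ cuts. For $n\ge4$ they counted Taylor coefficients and concluded that the degree of the flux must be at least of order $n^3/6$, without showing that any degree is enough. They also proposed that the flux at infinity can be produced by ordinary flux through distant cycles of a larger geometry, and posed the construction of such vacua as an open problem. Other metastable vacua of CIV-DV geometries are known \cite{ABSV1,HSV,ABSV2}. In those, the flux threads the very cuts that break supersymmetry.

Our first goal is to settle existence and degree for all $n$ and $N$. We give up the normal coordinate and make all fields heavy except the partner of the goldstino. This needs fewer couplings. The price is that the heavy fields lower the mass of the remaining one \cite{BS}. The main new step is an algebraic argument showing that the goldstino direction can always be chosen so that this mass stays positive. We obtain degree $2N+1$ for $SU(N)$ (Theorem \ref{thm:SW}) and degree $2n+5$ for CIV-DV geometries (Theorem \ref{thm:DV}). We also show that degree $2n$ is not enough (Theorem \ref{thm:low}).

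Our second goal is to prove the proposal of HMPS. We show that every metastable vacuum produced by flux at infinity in a CIV-DV geometry can be reproduced by quantized flux through an explicit number of distant cuts (Theorem \ref{thm:embed}). The distant moduli are kept dynamical throughout.

As in \cite{OOP,HMPS}, we work in the rigid low-energy theory of the vector multiplets. The axio-dilaton is frozen and the backreaction of the flux on the metric is neglected. By a \emph{metastable vacuum} we mean a smooth point of the moduli space at which $V>0$, $dV=0$, and the real Hessian of $V$ is positive definite.

The paper is organized as follows. In section \ref{sec:general} we set up the potential and derive a criterion for metastability. In section \ref{sec:local} we apply it to the two families of geometries, give an example for every $n\ge4$, and bound the degree from below. Section \ref{sec:fact} constructs the larger geometry, and section \ref{sec:concl} lists what remains open. Two appendices contain the facts about periods that we use.

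\section{Flux at Infinity and Stability}\label{sec:general}

\subsection{Local Geometries}

Let $\CP_k$ be the space of polynomials in $x$ of degree at most $k$. We write $\res f$ for the coefficient of $1/x$ in the expansion of $f$ at infinity. Both of our geometries are governed by a curve
\begin{equation}
 \Sigma:\quad y^2=Q(x),\qquad Q=x^{2n}+\cdots,\qquad n\ge2,
\end{equation}
with $y\sim x^n$ on the upper sheet. A point of the moduli space is smooth if $Q$ has simple zeros.

For the CIV-DV geometry, the normalizable moduli are the lowest $n-1$ coefficients of $Q$. Around a point $Q_0$ we write $Q=Q_0+2z$ with $z\in\CP_{n-2}$. The holomorphic 3-form reduces to $\lambda=y\,dx$. Flux that behaves as $M'(x)dx$ at infinity and vanishes on the compact cycles induces the superpotential \cite{HMPS}
\begin{equation}\label{WM}
 W_M=\res M y,\qquad M(x)=\sum_{k=1}^mT^kx^k .
\end{equation}
We call $m$ the degree of the flux. Up to a sign, $T^k$ multiplies the operator called $\Sigma_{k+1}$ in \cite{HMPS}.

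For the $SU(N)$ Seiberg-Witten geometry, $n=N$ and $Q=P^2-4\Lambda^{2N}$, where $P=x^N+O(x^{N-2})$ and $\Lambda\neq0$. We write $P=P_0+z$ with $z\in\CP_{N-2}$. Flux at infinity corresponds to a single-trace superpotential \cite{HMPS,CSW},
\begin{equation}\label{WSW}
 W=\langle\tr\CW(\Phi)\rangle=\res\frac{\CW P'}{y}.
\end{equation}

In both cases the moduli space has dimension $d=n-1$, and a tangent vector $v\in\CP_{n-2}$ corresponds to the holomorphic form $\omega_v=v\,dx/y$. Up to constant factors, the metric and the potential are
\begin{equation}\label{metric}
 \langle u,v\rangle=\frac i2\int_\Sigma\omega_u\wedge\overline{\omega_v}=2\int\frac{u\bar v}{|Q|}\,d^2x,
 \qquad V=\|dW\|^2 .
\end{equation}
Rescaling $W$ does not move the vacua, so $W$ can always be taken small.

\subsection{The Cubic Form}

In special coordinates the metric is $\Im\tau_{ij}$. Define the symmetric tensor $C_{ijk}=\frac12\partial_k\tau_{ij}$. It determines the curvature \cite{OOP},
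\begin{equation}\label{curv}
 \mathrm{Riem}(u,\bar u,v,\bar v)=\|C(u,v,\cdot)\|^2 .
\end{equation}
It is given by a sum over the branch points,
\begin{equation}\label{cubic}
 C(u,v,s)\propto\sum_{Q(e)=0}\frac{u(e)v(e)s(e)}{Q'(e)^2}\times
 \begin{cases}1&\text{(CIV-DV)},\\ P(e)&\text{(Seiberg-Witten)}.\end{cases}
\end{equation}
In appendix \ref{app:cubic} we derive this formula and prove the following.

\begin{lemma}\label{lem:C}
The tensor $C$ is nonzero at every smooth point of the Seiberg-Witten moduli space for $N\ge2$, and at every smooth point of the CIV-DV moduli space for $n\ge4$.
\end{lemma}

\subsection{Expansion of the Potential}

Fix a smooth point $z=0$. We write $W'$, $W''$, $W'''$ for the ordinary derivatives of $W$ in the coordinates $z$ at this point, viewed as symmetric multilinear forms. K\"ahler normal coordinates $\zeta$ are related to $z$ by
\[
 z=\zeta-\tfrac12\Gamma(\zeta,\zeta)+\tfrac16\Theta(\zeta,\zeta,\zeta)+\cdots,
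\]
where $\Gamma$ is the Christoffel symbol at the point and $\Theta$ is a fixed cubic map. The derivatives of $W$ with respect to $\zeta$ are
\begin{equation}\label{cov}
\begin{split}
 \nabla^2W(u,v)&=W''(u,v)-W'(\Gamma(u,v)),\\
 \nabla^3W(u,u,u)&=W'''(u,u,u)-3W''(u,\Gamma(u,u))+W'(\Theta(u,u,u)).
\end{split}
\end{equation}
The goldstino direction $w$ is defined by $W'(v)=\langle v,w\rangle$ for all $v$. In normal coordinates the metric differs from a constant only by the curvature term, up to $O(|\zeta|^3)$. Using \eqref{curv} we find
\begin{align}
 V&=\|w\|^2+2\Re\nabla^2W(w,\zeta)+H(\zeta)+O(|\zeta|^3),\label{exp}\\
 H(\zeta)&=\|\nabla^2W(\zeta,\cdot)\|^2+\|C(w,\zeta,\cdot)\|^2+\Re\nabla^3W(w,\zeta,\zeta).\label{H}
\end{align}
So the point is a metastable vacuum exactly when $w\neq0$, $\nabla^2W(w,\cdot)=0$, and $H$ is positive definite.

If $C=0$ at a critical point, then $H(iw)=-H(w)$. No superpotential can make such a point metastable. This is the familiar curvature condition in the sGoldstino direction \cite{DD,GRS}.

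\subsection{Stabilization with One Light Direction}

The OOP prescription sets $\nabla^2W=\nabla^3W=0$. We will impose only $2d+1$ linear conditions and add a large supersymmetric mass for the directions transverse to $w$. Such masses are a standard device \cite{DD,GRS}, and small ones were allowed in appendix B of \cite{OOP}.

Fix $w\neq0$. Suppose that $W_0$ and $W_1$ satisfy
\begin{align}
 W_0'&=\langle\cdot,w\rangle, & \nabla^2W_0(w,\cdot)&=0, & \nabla^3W_0(w,w,w)&=0,\label{W0}\\
 W_1'&=0, & W_1''(w,\cdot)&=0, & W_1'''(w,w,w)&=0,\label{W1}
\end{align}
and that $W_1''$ has rank $d-1$. By \eqref{cov}, $\nabla^2W_1=W_1''$ and
\begin{equation}\label{B1}
 \nabla^3W_1(w,w,u)=W_1'''(w,w,u)-W_1''(\Gamma(w,w),u).
\end{equation}
This linear function of $u$ vanishes at $u=w$. Since the kernel of $W_1''$ is spanned by $w$, there is a vector $Y$, unique up to multiples of $w$, such that
\begin{equation}\label{Y}
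 \nabla^3W_1(w,w,u)=-W_1''(Y,u).
\end{equation}

\begin{lemma}\label{lem:heavy}
If $\|Y-\mu w\|<\|C(w,w,\cdot)\|$ for some $\mu\in\bbC$, then $W=W_0+tW_1$ has a metastable vacuum at $z=0$ for all sufficiently large $t$.
\end{lemma}

\begin{proof}
The goldstino direction of $W$ is $w$, and $\nabla^2W(w,\cdot)=0$. Write $\zeta=sw+u/t$ with $u\perp w$. As $t\to\infty$, the quadratic form \eqref{H} in the variables $(s,u)$ converges to
\[
 H_\infty=\|W_1''(u,\cdot)\|^2+|s|^2\|C(w,w,\cdot)\|^2-2\Re\big[s\,W_1''(Y-\mu w,u)\big].
\]
The last term has modulus at most $2|s|\,\|Y-\mu w\|\,\|W_1''(u,\cdot)\|$. Also $W_1''(u,\cdot)\neq0$ for $u\neq0$. Hence $H_\infty$ is positive definite, and so is $H$ for large $t$.
\end{proof}

The vector $Y$ measures how the valley $dW_1\approx0$ bends away from a geodesic. Its negative contribution to the mass is the effect of heavy fields described in \cite{BS}. It involves the transcendental quantity $\Gamma$, which we cannot estimate at a general point. However, at a fixed point $\Gamma(w,w)$ is a polynomial in $w$, and this turns out to be all we need.

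\begin{lemma}\label{lem:dom}
Let $Y(w)$ be a rational map from $\bbC^d$ to $\bbC^d$, regular on a nonempty Zariski open set $U$. Let $c(w)$ be a nonzero quadratic form. Then there exist $w\in U$ and $\mu\in\bbC$ with $\|Y(w)-\mu w\|<|c(w)|$.
\end{lemma}

\begin{proof}
Remove the zeros of $c$ from $U$ and consider the rational map
\[
 F_\mu(w)=\frac{Y(w)-\mu w}{c(w)} .
\]
By Euler's relation, the Jacobian determinant of $w\mapsto w/c(w)$ is
\[
 c^{-d}\big(1-w^i\partial_ic/c\big)=-c^{-d}\neq0 .
\]
At a fixed $w\in U$, the Jacobian determinant of $F_\mu$ is therefore a polynomial in $\mu$ with nonzero coefficient of $\mu^d$. Choose $\mu$ where it does not vanish. Then $F_\mu$ is dominant. By Chevalley's theorem, $F_\mu(U)$ contains a nonempty Zariski open subset of $\bbC^d$. Such a set is dense in the usual topology, so it meets the open unit ball.
\end{proof}

We arrive at a criterion in which the metric enters only through the condition $C\neq0$.

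\begin{proposition}\label{prop:crit}
Let $C\neq0$ at $z=0$, and let $\CL$ be a linear space of superpotentials. Suppose that, for all $w$ in a nonempty Zariski open set,
\begin{enumerate}
 \item[(a)] the map $W\mapsto\big(W',\,W''(w,\cdot),\,W'''(w,w,w)\big)$ from $\CL$ to $\bbC^{2d+1}$ is onto;
 \item[(b)] its kernel contains an element $W_1$, depending rationally on $w$, for which $W_1''$ has rank $d-1$.
\end{enumerate}
Then some $W\in\CL$ has a metastable vacuum at $z=0$.
\end{proposition}

\begin{proof}
By \eqref{cov}, the left hand sides of \eqref{W0} are related to the data in (a) by an invertible triangular map. So \eqref{W0} has a solution $W_0\in\CL$. Condition (b) supplies $W_1$. Restrict to $w$ with nonzero first component and fix $Y$ by setting its first component to zero. By \eqref{B1}, \eqref{Y} and Cramer's rule, $Y$ is rational in $w$.

Since $C$ is symmetric and nonzero, there is a unit vector $u_0$ such that $c(w)=C(w,w,u_0)$ is a nonzero quadratic form. Lemma \ref{lem:dom} gives $w$ and $\mu$ with
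\[
 \|Y-\mu w\|<|c(w)|\le\|C(w,w,\cdot)\|,
\]
and Lemma \ref{lem:heavy} applies.
\end{proof}

\section{Metastable Vacua in Local Calabi-Yau}\label{sec:local}

We now verify the conditions of Proposition \ref{prop:crit} in the two geometries. In this section $P$, $Q$ and $y$ are evaluated at the chosen point.

\subsection{Seiberg-Witten Geometries}

\begin{theorem}\label{thm:SW}
Let $N\ge3$. Every smooth point of the Coulomb branch of pure $SU(N)$ gauge theory is a metastable vacuum of a single-trace superpotential $\tr\CW(\Phi)$ with $\deg\CW\le2N+1$.
\end{theorem}

\begin{proof}
On the whole moduli space,
\[
 P'/y=P'/P+2N\Lambda^{2N}x^{-2N-1}+O(x^{-2N-3}).
\]
For $\deg\CW\le2N+1$, the superpotential \eqref{WSW} thus equals $\res\CW P'/P$ up to a constant. The variation of $P'/P$ along $v$ is $(v/P)'$. Integrating by parts and writing $M=d\CW/dx\in\CP_{2N}$, we get
\begin{equation}
 W'(v)=-\res\frac{Mv}{P},\quad W''(u,v)=\res\frac{Muv}{P^2},\quad W'''(u,v,s)=-2\res\frac{Muvs}{P^3}.
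\end{equation}
Decompose $M=M_0+hP+\kappa P^2$ with $M_0,h\in\CP_{N-1}$ and $\kappa\in\bbC$. Then $W'$ depends only on $M_0$, and $W''$ only on $M_0$ and $h$. The contribution of $h$ to $W''(u,v)$ is $\res huv/P$. The contribution of $\kappa$ to $W'''(w,w,w)$ is $-2\kappa\res w^3/P$.

For a polynomial $f$, the functional $v\mapsto\res fv/P$ on $\CP_{N-2}$ depends only on $f$ modulo $P$. It vanishes exactly when $f$ is congruent to a constant. By counting dimensions, every functional on $\CP_{N-2}$ has this form.

Take $w$ coprime to $P$ and such that $\res w^3/P\neq0$. The second condition holds for generic $w$. Indeed, for $N\ge3$ the monomial $x^{N-1}$ is a product of three elements of $\CP_{N-2}$, and $\res x^{N-1}/P=1$, so the cubic form does not vanish identically.

We can now prescribe $W'$ with $M_0$. Since $w$ is invertible modulo $P$, we can next prescribe $W''(w,\cdot)$ with $h$. Finally we prescribe $W'''(w,w,w)$ with $\kappa$. This is condition (a).

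For (b), take $M_0=0$ and $h=w^{-1}$ modulo $P$, and choose $\kappa$ so that $W_1'''(w,w,w)=0$. These choices are rational in $w$. A vector $u\in\CP_{N-2}$ lies in the kernel of $W_1''$ exactly when $hu$ is constant modulo $P$, that is, when $u$ is a multiple of $w$. The theorem follows from Lemma \ref{lem:C} and Proposition \ref{prop:crit}.
\end{proof}

The proof does not require $P$ to have simple zeros, so it covers the origin, where it lowers the degree $3N$ of \cite{OOP}. For $N=2$, degree 6 works at every smooth point \cite{OOP}.

\subsection{CIV-DV Geometries}

\begin{theorem}\label{thm:DV}
A smooth point of the $n$-cut CIV-DV moduli space is a metastable vacuum of some $W_M$ if and only if $C\neq0$ there. In that case $M$ can be taken of degree at most $2n+5$. For $n\ge4$ this applies to every smooth point, for all values of the non-normalizable parameters.
\end{theorem}

\begin{proof}
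We saw below \eqref{H} that $C\neq0$ is necessary, and the last sentence is Lemma \ref{lem:C}. For sufficiency, differentiate \eqref{WM}:
\begin{equation}\label{DVder}
 W'(v)=\res\frac{Mv}{y},\quad W''(u,v)=-\res\frac{Muv}{y^3},\quad W'''(u,v,s)=3\res\frac{Muvs}{y^5}.
\end{equation}
If $f$ has leading term $ax^{-k-1}$ at infinity, then $\res Mf$ equals $aT^k$ plus a combination of the $T^l$ with $l>k$. We call $T^k$ the leading coupling of this functional. Take $w$ of degree exactly $n-2$. The leading couplings are then
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|}\hline
 functional & leading coupling\\ \hline
 $W'(x^j)$, \ $0\le j\le n-2$ & $T^{n-1-j}$\\
 $W''(w,x^j)$, \ $0\le j\le n-2$ & $T^{2n+1-j}$\\
 $W'''(w,w,w)$ & $T^{2n+5}$\\ \hline
\end{tabular}
\end{center}
They are all distinct. The functionals can therefore be prescribed one at a time, starting from the highest coupling. This is condition (a).

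For (b) we may take $W_1=0$ if $n=2$. For $n\ge3$, take $M_1$ monic of degree $2n+2$. Use the couplings in the first two rows of the table to solve $W_1'=0$ and $W_1''(w,\cdot)=0$, and set the other couplings to zero. The solution is rational in $w$. We have $W_1'''=0$, because $uvs/y^5=O(x^{-2n-6})$.

It remains to find the rank of $W_1''$. The space $\CP_{n-3}$ is complementary to $w$. On it, $W_1''(x^i,x^j)$ vanishes for $i+j<n-3$ and equals $-1$ for $i+j=n-3$. This matrix is invertible, so the rank is $n-2=d-1$.
\end{proof}

Only the $2n$ couplings $T^1,\dots,T^{n-1}$, $T^{n+3},\dots,T^{2n+2}$ and $T^{2n+5}$ are used. For $n=2$ we do not need $T^6$, and we are left with $T^1,T^5,T^9$, the couplings used in the example of \cite{HMPS}.

\subsection{An Example for Every $n\ge4$}\label{sec:example}

Consider $Q_0=x^{2n}-1$. The rotation $x\to e^{i\pi/n}x$ acts on the moduli space by an isometry that fixes this point. Along the line $Q=x^{2n}-b$, where $b=1-2z$ with $z$ constant, symmetry and scaling in \eqref{metric} give
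\begin{equation}
 \langle x^j,x^k\rangle=\delta_{jk}\,G_j\,|b|^{(j+1)/n-1},\qquad G_j>0 .
\end{equation}
Differentiating at $b=1$, we obtain
\begin{equation}\label{Gamma1}
 \Gamma(1,x^j)=\Big(1-\frac{j+1}{n}\Big)x^j .
\end{equation}

For $n\ge4$ and sufficiently large $t$, the point $Q_0$ is a metastable vacuum of the flux
\begin{equation}\label{explicit}
 M=\Big(1+\frac1{2n}\Big)x-\frac{x^{2n+1}}{n}+t\Big(x^{2n+2}-\frac{x^2}{2}\Big).
\end{equation}
To check this, write the superpotential as $W_0+tW_1$ and use $1/y=x^{-n}(1+\frac12x^{-2n}+\cdots)$ in \eqref{DVder}. One finds
\[
 W_0'(x^j)=\delta_{j,n-2},\qquad W_0''(x^{n-2},x^j)=\frac{\delta_{j,0}}{n},\qquad W_1'=0,\qquad W_1'''=0,
\]
and $W_1''(u,v)$ is minus the coefficient of $x^{n-3}$ in $uv$. In particular $w\propto x^{n-2}$.

The rotation symmetry forces $\Gamma(w,x^j)=0$ for $0<j\le n-2$, and also $\nabla^3W_0(w,w,w)=0$. Together with \eqref{Gamma1}, this gives \eqref{W0} and \eqref{W1}, with $Y=\Gamma(w,w)=0$. Finally, by \eqref{cubic}, $C(u,v,s)$ is proportional to the coefficient of $x^{2n-2}$ in $uvs$. Hence $C(w,w,x^2)\neq0$, and Lemma \ref{lem:heavy} applies.

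For $n=2,3$ the product $uvs$ has degree less than $2n-2$, so $C=0$ at this point. The restriction $n\ge4$ in Lemma \ref{lem:C} is therefore needed.

\subsection{The Required Degree}

We now show that Theorem \ref{thm:DV} cannot be improved by more than four units.

\begin{theorem}\label{thm:low}
For every $n\ge2$ and all values of the non-normalizable parameters, the CIV-DV moduli space contains a nonempty open set in which no flux of degree at most $2n$ has a critical point with $V>0$.
\end{theorem}

\begin{proof}
For $v\in\CP_{n-2}$ we have $v/y^3=O(x^{-2n-2})$. So \eqref{DVder} gives $W''(1,v)=0$ whenever $\deg M\le2n$. At a critical point,
\[
 0=\nabla^2W(1,w)=-\langle\Gamma(1,w),w\rangle .
\]
By \eqref{Gamma1}, the Hermitian form $\Re\langle\Gamma(1,w),w\rangle$ is positive definite at $Q=x^{2n}-1$. By continuity it is positive definite for all nearby monic polynomials $Q$. At these points a critical point has $w=0$, and hence $V=0$.

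Every moduli space contains the line $Q_0-b$. The substitution $x\to b^{1/2n}x$, followed by division by $b$, turns $Q_0-b$ into a polynomial that tends to $x^{2n}-1$ as $b\to\infty$. It preserves $\CP_{n-2}$ and the degree of $M$, and rescales $V$ by a constant. The conclusion therefore holds near $Q_0-b$ for large $|b|$.
\end{proof}

For $n\ge4$, the smallest degree $m_*$ that reaches every smooth point thus satisfies
\begin{equation}
 2n+1\le m_*\le2n+5 .
\end{equation}
The highest operator required is at most $\Sigma_{2n+6}$. By contrast, the bound of \cite{HMPS} calls for $\Sigma_k$ up to at least $k=n(n+1)(n+2)/6+3$.

That bound was obtained by treating the Taylor coefficients of $W$ as independent. Equation \eqref{DVder} shows that they are not, since they depend only on the products $uv$ and $uvs$. The periods obey the same relations. As a result the cubic bound fails even for the original OOP prescription.

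\begin{proposition}
For any linear combination $\Pi$ of periods of $\lambda$ and any smooth point, there is an $M$ of degree at most $5n-1$ such that $W_M-\Pi$ is constant up to $O(z^4)$.
\end{proposition}

\begin{proof}
The derivatives of $\lambda$ of order one, two and three have the form $f\,dx/y^5$, with $f=vQ^2$, $-uvQ$ and $3uvs$ respectively. In each case $f\in\CP_{5n-2}$. The corresponding derivative of $\Pi$ is a fixed linear functional of $f$, and that of $W_M$ is $\res Mf/y^5$. For $f=x^j$ the latter has leading coupling $T^{5n-1-j}$. So $T^1,\dots,T^{5n-1}$ can reproduce any functional on $\CP_{5n-2}$.
\end{proof}

K\"ahler normal coordinates are linear combinations of periods \cite{MOOP}. The OOP superpotential can therefore always be matched with operators up to $\Sigma_{5n}$. This agrees with the values 10 and 15 given in \cite{HMPS} for $n=2,3$, and is below their bound for all $n\ge4$.

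\section{Factorization}\label{sec:fact}

\subsection{The Result}

We now replace the flux at infinity by compact flux in a larger CIV-DV geometry. The flux $G_3=F_3-\tau_0H_3$, where $\tau_0$ is the axio-dilaton, is dual to a 1-cycle $\gamma$ on the larger curve with coefficients in $\mathbb Z+\tau_0\mathbb Z$. It induces the superpotential $W=\oint_\gamma\lambda$ \cite{GVW,CIV}. The leading coefficient of the larger polynomial is one of its fixed parameters, and we do not normalize it to one.

\begin{theorem}\label{thm:embed}
Suppose that flux at infinity of degree $m$ has a metastable vacuum at the point $Q_0$ of an $n$-cut CIV-DV geometry. Put
\[
 K=\max(m-n-2,\,1),\qquad r=m+1+K .
\]
Fix $\tau_0$ in the upper half plane and a small $\delta>0$. Then there is a CIV-DV geometry with $n+r$ cuts, and integral fluxes $F_3$ and $H_3$, whose potential has a metastable vacuum in all $n+r-1$ normalizable moduli with the following properties.
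\begin{enumerate}
 \item[(i)] There are $2n$ branch points within $\delta$ of the zeros of $Q_0$. The other $2r$ lie in $|x|>1/\delta$.
 \item[(ii)] There is no flux at infinity, and no flux through any cycle lying over the disk $|x|\le1/\delta$.
 \item[(iii)] The $\CN=2$ supersymmetry is completely broken.
\end{enumerate}
A positive fraction of the integral fluxes that obey (ii) have such a vacuum.
\end{theorem}

Taking $m=2n+5$ and using Theorem \ref{thm:DV}, we see that $r=3n+9$ distant cuts suffice for every smooth point with $C\neq0$.

The idea that the $T^k$ are multipole moments of the distant flux is due to HMPS. Two further ingredients are needed to obtain a vacuum. First, flux through the distant $A$-cycles alone cannot put the distant moduli at a supersymmetric point, because a period matrix is invertible. We turn on flux through their $B$-cycles as well. Second, the distant flux must be large to produce high multipoles, so the response of the distant cuts to the nearby moduli cannot be dropped without an estimate. We suppress this response with a second ring of $K$ cuts.

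We first treat the distant cuts as nodes and allow complex fluxes. We then open the nodes, and finally quantize the fluxes.

\subsection{The Nodal Geometry}

Let $y_0=\sqrt{Q_0}$, and let $p_0\in\CP_r$ be close to the constant polynomial 1. We look for $p\in\CP_r$ and a monic $Q$ of degree $2n$ such that
\begin{equation}\label{nodal}
 \eta\equiv p\sqrt Q-p_0y_0=O(x^{-2})\qquad(x\to\infty).
\end{equation}
Write $Q=Q_0+2z+q$, where $z\in\CP_{n-2}$ and $q$ is a combination of $x^{n-1},\dots,x^{2n-1}$. Then \eqref{nodal} consists of $n+r+2$ equations for the $n+r+2$ coefficients of $p$ and $q$.

For $p_0=1$ they are solved by $p=1$, $q=0$, for any $z$. The linearization there is $\delta p\sqrt Q+\delta q/(2\sqrt Q)$. On monomials, its leading powers run once through $x^{-1},\dots,x^{n+r}$, so it is invertible. By the implicit function theorem, $p$ and $q$ are holomorphic in $(z,p_0)$ for $z$ in a fixed polydisk and $p_0$ near 1. At $z=0$ we have $p=p_0$ and $q=0$.

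If $p_0$ has degree $r$, then multiplying \eqref{nodal} by $p\sqrt Q+p_0y_0$ gives
\begin{equation}
 p^2Q-p_0^2Q_0\in\CP_{n+r-2}.
\end{equation}
So all the curves $y^2=p^2Q$ lie in the moduli space of one CIV-DV geometry with $n+r$ cuts. They have nodes at the zeros of $p$, and their normalization is the curve $\Sigma_L$ given by $y^2=Q$.

On $\Sigma_L$ we have $\lambda=p\sqrt Q\,dx$. By \eqref{nodal}, the $z$-derivatives of $\lambda$ are holomorphic 1-forms on $\Sigma_L$. Their inner products define a metric on the $z$-polydisk. As $p_0\to1$, it converges with all derivatives to the metric \eqref{metric} of the original geometry.

\subsection{The Induced Superpotential}

We place the nodes on two circles,
\begin{equation}\label{p0}
 p_0(x)=\Big(1-\frac{x^K}{\rho^K}\Big)\Big(1-\frac{x^{m+1}}{R^{m+1}}\Big),\qquad \rho=R^{1/(2K)} .
\end{equation}
Then $p_0\to1$ as $R\to\infty$. Call the zeros $\beta_1,\dots,\beta_r$, with $\beta_j=Re^{2\pi ij/(m+1)}$ for $j\le m+1$. All estimates below are uniform for $z$ in the polydisk as $R\to\infty$.

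Fix a radius $\ell$ such that the zeros of $Q$ stay well inside $|x|<\ell$. The function $\eta$ is holomorphic for $|x|\ge\ell$ and uniformly bounded on $|x|=\ell$. Therefore
\begin{equation}\label{eta}
 \eta=\sum_{k\ge1}c_k(z)\,x^{-k-1},\qquad |c_k|\le\text{const}\cdot\ell^{k},\qquad |\eta|\le\text{const}\cdot|x|^{-2}.
\end{equation}
Near a zero $\beta_j$ on the outer circle, $|p_0y_0|$ is bounded above and below by constant multiples of $\Delta\,|x-\beta_j|$, where
\begin{equation}
 \Delta=R^{n-1}(R/\rho)^K=R^{\,n+K-3/2}.
\end{equation}
By Rouch\'e's theorem, $p_0y_0+\eta$ has a simple zero
\begin{equation}\label{move}
 \beta_j(z)=\beta_j+O(R^{-2}/\Delta).
\end{equation}
The same argument applies on the inner circle, with $R$ replaced by $\rho$ and $\Delta$ by $\rho^{n-1}$. This accounts for all $r$ zeros of $p$.

Choose a base point $x_*$ with $|x_*|=\ell$, and define
\begin{equation}
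 I_j(z)=\int_{x_*}^{\beta_j(z)}p\sqrt Q\,dx
\end{equation}
along a path in $|x|\ge\ell$ on the upper sheet. A change of path adds a constant, since $\eta$ has no residue. On the segment from $\beta_j$ to $\beta_j(z)$ the integrand is $O(R^{-2})$. For $j\le m+1$, \eqref{eta} and \eqref{move} then give
\begin{equation}\label{Ij}
 I_j(z)-I_j(0)=h(z)-\sum_{k\ge1}\frac{c_k(z)}{k\,\beta_j^{\,k}}+O(R^{-4}/\Delta),
\end{equation}
where $h$ does not depend on $j$.

Now choose the fluxes
\begin{equation}\label{Nj}
 N_j=-\frac{\beta_jM'(\beta_j)}{m+1}\quad(j\le m+1),\qquad N_j=0\quad(j>m+1).
\end{equation}
They are $O(R^m)$. Summing over roots of unity, we find $\sum_jN_j=0$ and
\[
 \sum_jN_j\beta_j^{-k}=-\sum_{\substack{1\le l\le m\\ l\equiv k\ (\mathrm{mod}\ m+1)}}l\,T^lR^{\,l-k}.
\]
Inserting this in \eqref{Ij} and using \eqref{eta}, we obtain
\begin{equation}\label{induced}
 \sum_jN_j\big(I_j(z)-I_j(0)\big)=\sum_{k=1}^mT^kc_k(z)+O(R^{-m-1})+O(R^{m-4}/\Delta).
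\end{equation}
The last error comes from the motion of the nodes. It is $O(R^{m-n-K-5/2})$, which is $O(R^{-1/2})$ by our choice of $K$. This is the purpose of the inner ring.

Since $c_k=\res x^k\eta$, the main term in \eqref{induced} converges to $W_M(z)-W_M(0)$. The functions are holomorphic, so their derivatives converge as well on a smaller polydisk. Hence the potential
\begin{equation}\label{U}
 \mathcal U=\Big\|\sum_jN_j\,dI_j\Big\|^2
\end{equation}
converges with all derivatives to the potential of the flux at infinity. A nondegenerate minimum survives perturbations that are small in $C^2$. For large $R$, $\mathcal U$ therefore has a nondegenerate minimum with $\mathcal U>0$, as close to $z=0$ as we wish.

We fix such an $R$, with $\rho$ much larger than $1/\delta$. We then perturb the $N_j$ slightly, keeping $\sum_jN_j=0$, so that all $r$ of them are nonzero. The minimum persists, and we call it $z_*$.

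\subsection{Opening the Nodes}

A smooth curve near the nodal one is obtained from $\Sigma_L$ by attaching $r$ handles. The $j$th handle joins the two points over $\beta_j$. Let $A^i,B_i$, $i=1,\dots,n-1$, be a symplectic basis for $\Sigma_L$ lying over $|x|<\ell$. Let $\widetilde A^j$ encircle the $j$th handle.

The part of $\Sigma_L$ over the disk stays connected when it is cut along the $A^i$ and $B_i$. So there is an arc, avoiding these cycles, from $x_*$ on the lower sheet to $x_*$ on the upper sheet. Take $r$ parallel copies of it. Extend them disjointly over $|x|>\ell$ to the points over $\beta_j$, and close them through the handles. The resulting cycles $\widetilde B_j$ complete the symplectic basis.

Denote the periods of $\lambda$ over $A^i$, $\widetilde A^j$ and $\widetilde B_j$ by $a^i$, $S^j$ and $\Pi_j$. As recalled in appendix \ref{app:nodes}, $(a,S)$ are holomorphic coordinates in which the nodal family is $S=0$. The $B_i$-periods are holomorphic in them, and
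\begin{equation}\label{log}
 \Pi_j=\frac{S^j\log S^j}{2\pi i}+\text{holomorphic}.
\end{equation}
We take
\begin{equation}\label{gamma}
 \gamma=\sum_j\big(N_j\widetilde B_j+\alpha_j\widetilde A^j\big),\qquad W=\sum_j\big(N_j\Pi_j+\alpha_jS^j\big).
\end{equation}
The cycles over the disk are generated by $A^i$, $B_i$ and a boundary circle. The cycle $\gamma$ does not meet $A^i$ or $B_i$, and its intersection with the circle is $\pm\sum_jN_j=0$. Thus the fluxes \eqref{gamma} with $\sum_jN_j=0$ are precisely those obeying (ii).

At $S=0$ the period $\Pi_j$ equals $2I_j$, plus the integral over the common arc, plus a constant. The common term cancels in $W$, so
\begin{equation}\label{WS0}
 W|_{S=0}=2\sum_jN_jI_j+\text{const}.
\end{equation}

Split the metric and the gradient into their $a$ and $S$ components,
\[
 \Im\tau=\begin{pmatrix}E&X\\X^T&Z\end{pmatrix},\qquad dW=\begin{pmatrix}\varphi\\ \psi\end{pmatrix}.
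\]
Completing the square, the full potential is
\begin{equation}\label{square}
 V=\varphi^\dagger E^{-1}\varphi+D^\dagger J^{-1}D,\qquad D=\psi-X^TE^{-1}\varphi,\qquad J=Z-X^TE^{-1}X .
\end{equation}
By \eqref{log}, $E$, $X$ and $\varphi$ are real analytic in $(a,S)$ through $S=0$. Up to terms that are real analytic there and independent of $\alpha$,
\begin{equation}
 D_j\simeq\alpha_j+\frac{N_j}{2\pi i}\log S^j,\qquad J_{jk}\simeq-\frac{\delta_{jk}}{2\pi}\log|S^j| .
\end{equation}
At $S=0$, $E$ is the metric of the nodal family. By \eqref{WS0}, the first term of \eqref{square} then reduces to $4\,\mathcal U(a)$. Let $a_*$ be the value of $a$ at $z_*$.

Write $S^j=e^{-L+\xi_j}$ with $L$ large, and let $(a,\xi)$ range over a fixed neighborhood of $(a_*,0)$. There are real analytic functions $k_j(a)$, independent of $L$ and $\alpha$, such that
\[
 D_j=\alpha_j+\frac{N_j}{2\pi i}(\xi_j-L)+k_j(a)+O(e^{-L}).
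\]
Choose $\alpha_j=N_jL/2\pi i-k_j(a_*)$ and define
\[
 \chi_j=\frac{N_j\xi_j}{2\pi i}+k_j(a)-k_j(a_*).
\]
Because every $N_j$ is nonzero, $(a,\chi)$ are real analytic coordinates. They do not depend on $L$. In these coordinates
\begin{equation}\label{Vfinal}
 V=4\,\mathcal U(a)+\chi^\dagger J^{-1}\chi+O(e^{-L}),\qquad J=\frac{L}{2\pi}\mathbf 1+O(1),
\end{equation}
and both error estimates also hold for derivatives.

The sum of the first two terms has a critical point at $(a_*,0)$. Its Hessian there is bounded below by $\epsilon/L$ for some fixed $\epsilon>0$, and its third derivatives are bounded uniformly in $L$. For large $L$, the Hessian of $V$ is therefore at least $\epsilon/2L$ on a ball whose radius is a fixed multiple of $1/L$. The gradient of $V$ at the center is $O(e^{-L})$. It follows that $V$ has a nondegenerate minimum at distance $O(Le^{-L})$ from the center.

At this minimum $V>0$ and all $S^j$ are nonzero, so the curve is smooth. Property (i) holds for large $L$.

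\subsection{Supersymmetry Breaking and Flux Quantization}

A superpotential $W=e_Ia^I+m^Ia_{D,I}$ that is linear in the periods leaves a second, nonlinearly realized supersymmetry \cite{APT}. Positive energy alone therefore does not prove (iii). The variations of the two fermions in the $I$th vector multiplet are given by a $2\times2$ off-diagonal matrix with entries $F^I$ and $\widetilde F^I$, where \cite{MOOP}
\[
 \overline{F}=-(\Im\tau)^{-1}(e+\tau m),\qquad \widetilde F=-(\Im\tau)^{-1}(e+\bar\tau m).
\]
In particular $\widetilde F^I=\overline{F^I}+2im^I$.

For the multiplets $a^i$ we have $m^i=0$ by \eqref{gamma}, so $\widetilde F^i=\overline{F^i}$. From \eqref{square},
\[
 \overline{F^i}=-\big[E^{-1}(\varphi-XJ^{-1}D)\big]^i .
\]
At our minimum $J^{-1}D=O(e^{-L})$, while $E^{-1}\varphi$ tends to a nonzero vector as $L\to\infty$. Hence for some $i$ the $2\times2$ matrix is invertible, and no supercharge is preserved. This proves (iii). The auxiliary fields $\overline F$ of the distant multiplets equal $-J^{-1}D$. They are exponentially small, so the manifest supersymmetry is broken in the flux-free region.

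Finally, the fluxes $(N_j,\alpha_j)$ with $\sum_jN_j=0$ form a complex vector space of dimension $2r-1$. The existence of a nondegenerate minimum with properties (i) and (iii) is an open condition on this space. It is also invariant under an overall rescaling of the flux, which only multiplies $V$ by a constant. So it holds on a nonempty open cone.

The quantized fluxes, $N_j,\alpha_j\in\mathbb Z+\tau_0\mathbb Z$, form a lattice of full rank in the same space. An open cone contains a positive fraction of the lattice points in a large ball. This completes the proof of Theorem \ref{thm:embed}.

Quantization prevents us from making the flux small, but it does not limit the lifetime in the low-energy theory. The rescaling $y\to\kappa y$ of the larger geometry leaves $\tau$, the fluxes and $V$ unchanged, and multiplies the kinetic terms by $|\kappa|^2$. The action of any bounce is then multiplied by $|\kappa|^4$.

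\section{Conclusion}\label{sec:concl}

We have shown that flux at infinity can create a metastable vacuum at every smooth point of a CIV-DV moduli space with $n\ge4$ cuts, and that the degree needed to reach all of them is $2n+O(1)$. Single-trace superpotentials of degree $2N+1$ do the same on the Coulomb branch of $SU(N)$, $N\ge3$. In the CIV-DV case the flux at infinity can be replaced by quantized flux through $3n+9$ distant cuts, whose own moduli are stabilized.

Several questions remain. We have not determined which of the five values $2n+1,\dots,2n+5$ is the exact threshold. For $SU(N)$ we have no analogue of Theorem \ref{thm:low}, so degree $2N+1$ may not be optimal. Our choice of goldstino direction is not explicit at a general point, and we have not bounded the size of the integer fluxes. Such a bound would be needed to compare with the tadpole constraint of a compact Calabi-Yau, about which we make no claim.

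\appendix

\section{The Cubic Form}\label{app:cubic}

Residue formulas for the third derivatives of a prepotential are standard \cite{Krichever}. For completeness we derive \eqref{cubic}. Let $u,v,s$ be constant vector fields in the coordinates $z$. Up to a common factor, the periods of $\omega_v$ are $(v^i,\tau_{ij}v^j)$, where $v^i$ are the components of $v$ in special coordinates. Differentiating along $u$ and applying the Riemann bilinear relation to $\omega_s$ and $\partial_u\omega_v$ gives
\[
 s^i(\partial_u\tau_{ij})v^j\ \propto\ \sum_{Q(e)=0}\operatorname*{Res}_{e}\Big(\partial_u\omega_v\int\omega_s\Big).
\]
In the CIV-DV case $\partial_u\omega_v=-uv\,dx/y^3$, which is regular at infinity. In the local coordinate $\sigma=\sqrt{x-e}$,
\[
 \omega_s=\frac{2s(e)}{Q'(e)^{1/2}}\,d\sigma+\cdots,\qquad
 \partial_u\omega_v=-\frac{2u(e)v(e)}{Q'(e)^{3/2}}\,\frac{d\sigma}{\sigma^2}+\text{regular}.
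\]
The residue is $-4u(e)v(e)s(e)/Q'(e)^2$. In the Seiberg-Witten case $\partial_u\omega_v$ has an extra factor of $P$. This proves \eqref{cubic}.

\begin{proof}[Proof of Lemma \ref{lem:C}]
Let $f\in\CP_{2n-1}$ be the polynomial whose value at each zero $e$ of $Q$ is $1/Q'(e)$ in the CIV-DV case, and $P(e)/Q'(e)=1/(2P'(e))$ in the Seiberg-Witten case. Then $f\neq0$, and
\[
 C(u,v,s)\propto\res\frac{uvs\,f}{Q}.
\]
The products $uvs$ span $\CP_{3n-6}$. If $C=0$, then $f/Q=O(x^{4-3n})$, so that $\deg f\le4-n$. This is impossible for $n\ge5$.

In the CIV-DV case with $n=4$, $f$ is constant. Then $Q'$, which has degree 7, takes the same value at 8 distinct points, a contradiction.

In the Seiberg-Witten case, $2fP'-1$ has degree at most 3 and vanishes at $2N\ge4$ points. So $2fP'=1$, which is impossible because $P'$ is not constant.
\end{proof}

\section{Periods near the Nodal Curve}\label{app:nodes}

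The facts used in section \ref{sec:fact} are classical \cite{Fay,CIV}, and we recall the argument.

The cycles $A^i$, $B_i$ and $\widetilde A^j$ can be kept away from the colliding branch points. Their periods are therefore holomorphic in the coefficients of the larger polynomial. At the nodal curve, a variation $2v$ of that polynomial, with $v\in\CP_{n+r-2}$, changes $\lambda$ by $v\,dx/(p\sqrt Q)$. This form on $\Sigma_L$ has at most simple poles, located over the $\beta_j$. If its $\widetilde A^j$-periods vanish, it is holomorphic. If its $A^i$-periods vanish too, it is zero. So $(a,S)$ are local coordinates.

The two branch points near $\beta_j$ coincide on a hypersurface, on which $S^j=0$. Since $S^j$ is a coordinate, this hypersurface is locally all of $S^j=0$. It is cut out by the squared distance of the two branch points, whose derivative along the constant term of the polynomial is nonzero. The nodal family of section \ref{sec:fact} lies in $S=0$, and the $a^i$ are coordinates on it, so it fills $S=0$ locally.

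A loop around $S^j=0$ exchanges the two branch points. By the Picard-Lefschetz formula it sends $\widetilde B_j$ to $\widetilde B_j+\widetilde A^j$ and fixes the other basis cycles. Hence $\Pi_j-S^j\log S^j/2\pi i$ is single valued. It is also bounded, because $y$ is bounded along the contour. By Riemann's extension theorem it is holomorphic, which is \eqref{log}. Its value at $S=0$ is the integral of $\lambda$ on $\Sigma_L$ between the two points over $\beta_j$.

\begin{thebibliography}{99}

\bibitem{ISS} K.~Intriligator, N.~Seiberg and D.~Shih, ``Dynamical SUSY breaking in meta-stable vacua,'' hep-th/0602239.

\bibitem{OOP} H.~Ooguri, Y.~Ookouchi and C.-S.~Park, ``Metastable vacua in perturbed Seiberg-Witten theories,'' arXiv:0704.3613.

\bibitem{Pastras} G.~Pastras, ``Non supersymmetric metastable vacua in $\CN=2$ SYM softly broken to $\CN=1$,'' arXiv:0705.0505.

\bibitem{AR} R.~Auzzi and E.~Rabinovici, ``On metastable vacua in perturbed $\CN=2$ theories,'' arXiv:1006.0637.

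\bibitem{MOOP} J.~Marsano, H.~Ooguri, Y.~Ookouchi and C.-S.~Park, ``Metastable vacua in perturbed Seiberg-Witten theories, part 2: Fayet-Iliopoulos terms and K\"ahler normal coordinates,'' arXiv:0712.3305.

\bibitem{MPS} J.~Marsano, K.~Papadodimas and M.~Shigemori, ``Off-shell M5 brane, perturbed Seiberg-Witten theory, and metastable vacua,'' arXiv:0801.2154.

\bibitem{HMPS} L.~Hollands, J.~Marsano, K.~Papadodimas and M.~Shigemori, ``Nonsupersymmetric flux vacua and perturbed $\CN=2$ systems,'' arXiv:0804.4006.

\bibitem{CIV} F.~Cachazo, K.~Intriligator and C.~Vafa, ``A large $N$ duality via a geometric transition,'' hep-th/0103067.

\bibitem{DV} R.~Dijkgraaf and C.~Vafa, ``Matrix models, topological strings, and supersymmetric gauge theories,'' hep-th/0206255.

\bibitem{ABSV1} M.~Aganagic, C.~Beem, J.~Seo and C.~Vafa, ``Geometrically induced metastability and holography,'' hep-th/0610249.

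\bibitem{HSV} J.~J.~Heckman, J.~Seo and C.~Vafa, ``Phase structure of a brane/anti-brane system at large $N$,'' hep-th/0702077.

\bibitem{ABSV2} M.~Aganagic, C.~Beem, J.~Seo and C.~Vafa, ``Extended supersymmetric moduli space and a SUSY/non-SUSY duality,'' arXiv:0804.2489.

\bibitem{BS} L.~Brizi and C.~A.~Scrucca, ``Effects of heavy modes on vacuum stability in supersymmetric theories,'' arXiv:1009.0668.

\bibitem{CSW} F.~Cachazo, N.~Seiberg and E.~Witten, ``Phases of $\CN=1$ supersymmetric gauge theories and matrices,'' hep-th/0301006.

\bibitem{DD} F.~Denef and M.~R.~Douglas, ``Distributions of nonsupersymmetric flux vacua,'' hep-th/0411183.

\bibitem{GRS} M.~G\'omez-Reino and C.~A.~Scrucca, ``Locally stable non-supersymmetric Minkowski vacua in supergravity,'' hep-th/0602246.

\bibitem{GVW} S.~Gukov, C.~Vafa and E.~Witten, ``CFT's from Calabi-Yau four-folds,'' hep-th/9906070.

\bibitem{APT} I.~Antoniadis, H.~Partouche and T.~R.~Taylor, ``Spontaneous breaking of $\CN=2$ global supersymmetry,'' hep-th/9512006.

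\bibitem{Krichever} I.~M.~Krichever, ``The $\tau$-function of the universal Whitham hierarchy, matrix models and topological field theories,'' hep-th/9205110.

\bibitem{Fay} J.~D.~Fay, \emph{Theta Functions on Riemann Surfaces}, Lecture Notes in Mathematics 352, Springer (1973).

\end{thebibliography}

\end{document}
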